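\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\title{A short proof of the trace-class property\\
for the robit data augmentation algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robit regression guards a binary regression against outliers by replacing the
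normal CDF of the probit model with a Student's $t$ CDF. Under a normal prior,
its posterior can be explored with a Data Augmentation (DA) Markov chain.
Mukherjee, Khare and Chakraborty proved that this chain is trace class, and
hence geometrically ergodic, for every design matrix and every proper normal
prior, provided that the degrees of freedom $\nu$ exceed $2$. We give a proof of
less than a page, valid for all $\nu>0$. Writing the latent precisions as
rescaled chi-square variables yields a bound on the diagonal of the transition
density that holds whatever the latent responses are, and one change of
variables integrates this bound. The proof needs no tail estimate for the
$t$-distribution, no singular value decomposition, and no distinction between
$n\ge p$ and $n<p$.
\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 60J05; secondary 60J22.

\noindent\textbf{Keywords:} data augmentation, robit regression, trace class,
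geometric ergodicity.

\section{Introduction}

Let $Y_1,\dots,Y_n$ be binary responses, and let $X$ be the $n\times p$ matrix
whose rows $\x_1^T,\dots,\x_n^T$ hold their predictors. In the Bayesian robit
model \cite{AC,Liu,Roy}, the responses are independent given $\bb\in\R^p$, and
\begin{equation}\label{eq:model}
P(Y_i=1\mid\bb)=F_\nu(\x_i^T\bb),\qquad
\bb\sim\mathcal N_p(\bb_a,\Sigma_a^{-1}).
\end{equation}
Here $F_\nu$ is the standard Student's $t$ CDF with $\nu>0$ degrees of freedom,
and the prior precision $\Sigma_a$ is positive definite.

Expectations under the posterior density $\pi(\bb\mid\y)$ are usually computed
by simulation, with the help of latent variables. Take independent pairs
$(\lambda_i,z_i)$ with $\lambda_i\sim\mathrm{Gamma}(\nu/2,\nu/2)$, in the
shape--rate parametrization, and
$z_i\mid\lambda_i\sim\mathcal N(\x_i^T\bb,1/\lambda_i)$. Setting
$Y_i=1_{\{z_i>0\}}$ recovers \eqref{eq:model}. The DA chain of Roy \cite{Roy}
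alternates between draws from $\pi(\bl,\z\mid\bb,\y)$ and
$\pi(\bb\mid\bl,\z,\y)$, so it leaves $\pi(\bb\mid\y)$ invariant. The two draws
take the following form.

\begin{algorithm}[One transition of the robit DA chain, from $\bb$ to $\bb'$]
\label{alg:da}\leavevmode
\begin{enumerate}
\item Independently for each $i$, sample $z_i$ from the $t_\nu$ distribution
with location $\x_i^T\bb$ and unit scale, conditioned on $1_{\{z_i>0\}}=y_i$.
Then sample
\begin{equation}\label{eq:lambda}
\lambda_i\sim\mathrm{Gamma}\left(\frac{\nu+1}{2},\
\frac{\nu+(z_i-\x_i^T\bb)^2}{2}\right).
\end{equation}
\item With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, sample
$\bb'\sim\mathcal N_p(\bmu,Q^{-1})$, where
\begin{equation}\label{eq:Qmu}
Q=X^T\Lambda X+\Sigma_a,\qquad Q\bmu=X^T\Lambda\z+\Sigma_a\bb_a .
\end{equation}
\end{enumerate}
\end{algorithm}

Standard errors for the output of such a chain rest on a central limit theorem,
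and the usual route to one is geometric ergodicity. Roy \cite{Roy} obtained this
property by drift and minorization, assuming a design of full column rank, a
prior precision proportional to $X^TX$, and an upper bound on $n$. Mukherjee,
Khare and Chakraborty \cite[Theorem 1]{MKC} removed all three assumptions for
$\nu>2$. They did so by proving the stronger statement that the chain is
\emph{trace class}, meaning that its Markov operator is compact with summable
eigenvalues. This property is also the hypothesis under which one can compare a
DA chain with its sandwich variants eigenvalue by eigenvalue \cite{KH}, and
estimate its spectral gap by the method of \cite{QHK}. The survey \cite{RKH}
discusses these results. Trace-class theorems for other chains include those for
probit regression, under conditions on the design and prior \cite{CK}, for
logistic regression \cite{DH}, and for Student's $t$ linear regression with
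observed responses \cite{Hamura}.

The only earlier proof of the robit theorem that we know of is the one in
\cite{MKC}. It shows that the diagonal of the transition density is integrable,
and in the arXiv version it has eight steps. After two reparametrizations, $\z$
is integrated out. The normalizing constants of the truncated $t$ densities are
controlled by a Mills-ratio inequality, which is where $\nu>2$ is used. The
remaining quadratic form is diagonalized, separately for $n\ge p$ and $n<p$.
Normal and gamma moment estimates complete the argument.

We start from the same integral, but \emph{we bound it without ever using the
distribution of $\z$}. In terms of the residual $r_i=z_i-\x_i^T\bb$, the draw
\eqref{eq:lambda} is a chi-square variable divided by $\nu+r_i^2$. The normal
density in the second draw, evaluated at the current state $\bb$, depends on the
latent variables only through the quantities $\lambda_i$ and $\lambda_ir_i$.
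Since $1/(\nu+r^2)$ and $r/(\nu+r^2)$ are bounded functions of $r$, the
chi-square variables alone control these quantities. The scaling of the gamma
distribution is standard, and the downweighting of a residual by $1/(\nu+r^2)$
is the classical explanation for the robustness of $t$ models \cite{LLT,Liu}.
Our contribution is the observation that these two facts replace the
calculations above. As by-products, the theorem extends to every $\nu>0$,
including the Cauchy link, and the bound on the trace is free of $\y$ and
$\bb_a$.

Section \ref{sec:trace} gives the proof. For completeness, Appendix
\ref{app:standard} derives the two standard facts about DA operators that both
\cite{MKC} and this paper use.

\section{Trace-class property for the DA chain}\label{sec:trace}

The transition density of Algorithm \ref{alg:da} is
\begin{equation}\label{eq:k}
k(\bb,\bb')=\int_{\R_+^n}\int_{\R^n}
\pi(\bb'\mid\bl,\z,\y)\,\pi(\bl,\z\mid\bb,\y)\,d\z\,d\bl .
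\end{equation}
Write $K$ for the associated Markov operator, acting on the mean-zero functions
in $L^2(\pi(\cdot\mid\y))$. As for any DA chain, $K$ is trace class whenever
\begin{equation}\label{eq:I}
I:=\int_{\R^p}k(\bb,\bb)\,d\bb<\infty ;
\end{equation}
see \cite[Theorem 2]{QHK} or Lemma \ref{lem:trace}. Below, $\|\cdot\|$ is the
Euclidean norm of a vector or the operator norm of a matrix.

\begin{theorem}\label{thm:main}
Let $\nu>0$, $n,p\ge1$, $X\in\R^{n\times p}$, $\y\in\{0,1\}^n$ and
$\bb_a\in\R^p$, and let $\Sigma_a$ be positive definite. Then the robit DA
operator $K$ is trace class.
\end{theorem}

\begin{proof}
We verify \eqref{eq:I}.

\medskip\noindent
\textbf{Step I: Bounds that do not involve $\z$.}
Fix $\bb$, draw $\z$ as in Algorithm \ref{alg:da}, and put $\br=\z-X\bb$. The
draws \eqref{eq:lambda} can be realized as
\[
\lambda_i=\frac{G_i}{\nu+r_i^2},
\]
where $G_1,\dots,G_n$ are i.i.d.\
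$\chi^2_{\nu+1}=\mathrm{Gamma}\bigl(\frac{\nu+1}{2},\frac12\bigr)$ variables,
independent of $\z$. Then $\lambda_i\le G_i/\nu$ and, because
$\nu+r_i^2\ge2\sqrt\nu\,|r_i|$, also $\lambda_i|r_i|\le G_i/(2\sqrt\nu)$. Define
\[
M=1+\|\Sigma_a\|+\sum_{i=1}^nG_i
\left(\frac{\|\x_i\|^2}{\nu}+\frac{\|\x_i\|}{2\sqrt\nu}\right).
\]
The distribution of $M$ does not depend on $\bb$, and all its moments are
finite. Since $Q=\Sigma_a+\sum_i\lambda_i\x_i\x_i^T$ and
$X^T\Lambda\br=\sum_i\lambda_ir_i\x_i$, the triangle inequality gives
\begin{equation}\label{eq:M}
\|Q\|\le M\qquad\text{and}\qquad\|X^T\Lambda\br\|\le M .
\end{equation}

\medskip\noindent
\textbf{Step II: A bound for the normal density at $\bb$.}
By \eqref{eq:Qmu},
\[
\Sigma_a(\bb-\bb_a)=Q(\bb-\bmu)+X^T\Lambda\br .
\]
Put $s=\|Q^{1/2}(\bb-\bmu)\|$. From \eqref{eq:M}, $M\ge1$ and $s\le(s^2+1)/2$,
we get
\[
\|\Sigma_a(\bb-\bb_a)\|\le\sqrt M\,s+M\le M\left(\frac{s^2}{2}+\frac32\right).
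\]
As $\det Q\le M^p$, it follows that
\begin{equation}\label{eq:density}
\pi(\bb\mid\bl,\z,\y)=\frac{\sqrt{\det Q}}{(2\pi)^{p/2}}\,e^{-s^2/2}
\le e^{3/2}M^{p/2}\,e^{-\|\Sigma_a(\bb-\bb_a)\|/M}.
\end{equation}

\medskip\noindent
\textbf{Step III: Integration over $\bb$.}
By \eqref{eq:k}, the left side of \eqref{eq:density} has expectation
$k(\bb,\bb)$. The only random quantity on the right side is $M$, whose
distribution is the same for every $\bb$. Tonelli's theorem and the substitution
$\bu=\Sigma_a(\bb-\bb_a)/M$ therefore give
\[
I\le e^{3/2}\,E\left[M^{p/2}\int_{\R^p}
e^{-\|\Sigma_a(\bb-\bb_a)\|/M}\,d\bb\right]
=\frac{e^{3/2}\,E\bigl[M^{3p/2}\bigr]}{\det\Sigma_a}
\int_{\R^p}e^{-\|\bu\|}\,d\bu<\infty .\qedhere
\]
\end{proof}

Inequality \eqref{eq:density} also shows that
$k(\bb,\bb)\le e^{3/2}E[M^{p/2}]<\infty$ at every $\bb$. Lemma \ref{lem:geo}
then yields the following, which for $\nu>2$ is \cite[Corollary 1]{MKC}.

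\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the robit DA chain is
geometrically ergodic.
\end{corollary}

\begin{remark}
Step I shows where the robit and probit chains differ. In the probit chain every
$\lambda_i$ equals $1$, so nothing damps a large residual in $X^T\Lambda\br$,
and the second bound in \eqref{eq:M} is lost.
\end{remark}

\appendix
\section{Two standard facts about DA operators}\label{app:standard}

Nothing in this appendix is new; see \cite{LWK,QHK,RR}. We write
$\bw=(\bl,\z)$, suppress $\y$, and restrict $\bw$ to the set where $\lambda_i>0$
and $1_{\{z_i>0\}}=y_i$ for all $i$. On this set the joint posterior density
$\pi(\bb,\bw)$ is positive. The function
$a(\bb,\bw)=\pi(\bb,\bw)/\{\pi(\bb)\pi(\bw)\}$ satisfies
\begin{equation}\label{eq:a}
\int a(\bb,\bw)\,a(\bb',\bw)\,\pi(\bw)\,d\bw=\frac{k(\bb,\bb')}{\pi(\bb')} .
\end{equation}
Let $(Af)(\bw)=E[f(\bb)\mid\bw]$. This is a contraction between the $L^2$ spaces
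of the two marginals, with integral kernel $a$ and adjoint
$(A^*g)(\bb)=E[g(\bw)\mid\bb]$. Thus $K$ is the restriction of $A^*A$ to the
invariant subspace of mean-zero functions.

\begin{lemma}\label{lem:trace}
If $I<\infty$, then $K$ is trace class, with trace at most $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:a}, $\iint a(\bb,\bw)^2\pi(\bb)\pi(\bw)\,d\bw\,d\bb=I$. So $A$ is
Hilbert--Schmidt, and the positive operator $A^*A$ has trace $I$.
\end{proof}

\begin{lemma}\label{lem:geo}
If $K$ is compact, then $\rho:=\|K\|<1$. For every $\bb$ and $m\ge1$, the total
variation distance between the posterior and the $m$-step distribution of the
chain started at $\bb$ is at most
$\frac12\rho^{m-1}\sqrt{k(\bb,\bb)/\pi(\bb)}$.
\end{lemma}

\begin{proof}
The operator $K$ is a positive compact contraction. If $\rho=1$, then $Kf=f$ for
some nonzero $f$ of mean zero, and
\[
\iint\{f(\bb)-f(\bb')\}^2\,k(\bb,\bb')\,\pi(\bb)\,d\bb'\,d\bb
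=2\langle f,f-Kf\rangle=0 .
\]
Since $k>0$, this forces $f$ to be almost everywhere constant, a contradiction.

Next let $h=k(\bb,\cdot)/\pi(\cdot)$, where we may assume $k(\bb,\bb)<\infty$.
By \eqref{eq:a}, $h=A^*a(\bb,\cdot)$, so
$\|h-1\|_{L^2}^2\le\|h\|_{L^2}^2\le k(\bb,\bb)/\pi(\bb)$. By reversibility, the
$m$-step distribution has density $1+K^{m-1}(h-1)$ relative to the posterior.
Bounding the $L^1$ norm of $K^{m-1}(h-1)$ by its $L^2$ norm gives the claim.
\end{proof}

\end{document}
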